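\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Hi}{\mathcal{H}}
\newcommand{\norm}[1]{\Vert#1\Vert}
\newcommand{\bignorm}[1]{\bigl\Vert#1\bigr\Vert}
\newcommand{\Bignorm}[1]{\Bigl\Vert#1\Bigr\Vert}
\DeclareMathOperator{\tr}{tr}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[$S^1$-bounded Fourier multipliers on $H^1(\R)$]
{An elementary proof of the characterization of $S^1$-bounded Fourier
multipliers on $H^1(\R)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Arnold, Le Merdy and Zadeh proved that $m\in L^\infty(\R_+)$ acts as a
Fourier multiplier of norm at most $C$ on the trace class valued Hardy space
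$H^1(\R;S^1)$ exactly when $m(s+t)=\langle\alpha(t),\beta(s)\rangle$ almost
everywhere, for Hilbert space valued functions $\alpha,\beta$ with
$\norm{\alpha}_\infty\norm{\beta}_\infty\leq C$. We give a short,
self-contained proof of this theorem, with the same constant. Sarason's
factorization theorem is replaced by a telescoping identity for orthogonal
projections. The theory of completely bounded maps is replaced by one test
function and one application of the Hahn--Banach theorem.
\end{abstract}

\vskip 0.5cm
\noindent
{\it 2020 Mathematics Subject Classification:} 42A45, 30H10, 47A60.

\smallskip
\noindent
{\it Key words:} Fourier multipliers, Hardy spaces, Schur multipliers,
Factorization.

\section{Introduction}

\subsection{Presentation}
The Hardy space $H^1(\R)$ is made of the integrable functions on $\R$ whose
Fourier transform is zero on $\R_-$. A function $m\in L^\infty(\R_+)$ is the
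symbol of a bounded Fourier multiplier $T_m$ when the rule
$\widehat{T_mh}=m\widehat h$ defines a bounded operator on $H^1(\R)$. Let $S^1$
be the trace class over $\ell^2$. One calls $T_m$ $S^1$-bounded when
$T_m\otimes I_{S^1}$ has a bounded extension $T_m\overline\otimes I_{S^1}$ to
$H^1(\R;S^1)$. Arnold, Le Merdy and Zadeh \cite[Theorem 3.1]{ALZ1} showed that
these multipliers are characterized, isometrically, by a Hilbert space
factorization of the kernel $m(s+t)$. The corresponding result on the circle is
due to Pisier \cite[Theorem 6.2]{Pis1}. Our purpose is to prove their theorem
from first principles. It is restated as Theorem \ref{Main} below.

We know of two earlier proofs. In \cite{ALZ1}, sufficiency rests on Sarason's
factorization of $S^1$-valued $H^1$-functions \cite{Sar}, carried to the line
by a conformal map. For necessity, the authors pass to Hankel operators and
apply the Haagerup--Paulsen--Wittstock theorem. They then extract a unitary
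representation of $\R$, factorize the translates $m(\epsilon+\,\cdot)$, and let
$\epsilon\to0$ using the duality theory of the $\gamma_2$-norm. The second proof
is the case $p=2$ of their later work \cite{ALZ2} on multipliers of Hankel
operators on $L^p(\R_+)$. The tools of that paper include Pisier's extension of
Wittstock's theorem and the theory of measurable Schur multipliers, and the link
with $H^1(\R)$ goes through Nehari's theorem.

None of these results is used here. We need the polar decomposition of
matrices, orthogonal projections, and the theorems of Plancherel and
Hahn--Banach. For sufficiency, we observe that analytic factorization becomes
easy when the spectrum stays at a distance $\delta>0$ from the origin and the
factors may take values in an auxiliary Hilbert space. The factors are then
given by the explicit formula \eqref{Factors}, and all their properties can be
read off a nest of projections. For necessity, we apply $T_m\otimes I_{S^1}$ to a
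rank one matrix multiplied by characters and a Fej\'er kernel. This gives, with
no error term, a matrix inequality from which the factorization follows.

Several of the ingredients have a history. Proposition \ref{Fact} is a weak form
of Sarason's theorem. Projecting onto the ``past'' is the method of prediction
theory \cite{HL}, and differences of such projections in continuous time go
back to Hanner \cite{Han}. The work closest to our argument is Fournier's
\cite{Fou}. He combines a non-analytic factorization with nested projections to
prove Paley's inequality for $S^1$-valued functions on the circle. We have not
found \eqref{Factors} in the literature. Once factors are available, they are
multiplied by $\alpha$ and $\beta$ as in \cite{Pis1,ALZ1}. Our test function is an
instance of the transference from Fourier to Schur multipliers
\cite{BF,NR,CS}. Finally, Lemma \ref{Groth} is classical. It is a form of
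Grothendieck's description of Schur multipliers (see
\cite[Proposition 3.3]{Pis2}), which we prove with the off-diagonal device
familiar from \cite[Chapter 8]{Pau}. For its continuity statement, see
\cite[Section 2.2]{AP}.

Section 2 contains the two factorization results and Section 3 the proof of the
theorem. Section 4, which is not needed for that proof, derives the semigroup
estimate of \cite{ALZ1} directly from the theorem.

\subsection{Notations and conventions}
Inner products are linear in the first variable, $\R_+^*=(0,\infty)$, and
$L^p(\R;Z)$ is the Bochner space. We put $e_u(x)=e^{iux}$ and
$\widehat h(u)=\int_\R h(x)e^{-iux}\,dx$. Functions on $\R_+$ are extended to
$\R$ by zero.

The space $H^1(\R;S^1)$ is the closure of $H^1(\R)\otimes S^1$ in
$L^1(\R;S^1)$. We write $S^1_n$ for the $n\times n$ matrices with the trace
norm, viewed as the upper left corner of $S^1$. If $x_1,\ldots,x_n$ and
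$y_1,\ldots,y_n$ are vectors in a Hilbert space, then
\begin{equation}\label{Gram}
\bignorm{[\langle x_k,y_j\rangle]_{j,k}}_{S^1_n}\leq
\Bigl(\sum_k\norm{x_k}^2\Bigr)^{\frac12}\Bigl(\sum_j\norm{y_j}^2\Bigr)^{\frac12}.
\end{equation}
Indeed, this matrix is $B^*A$, where $A$ and $B$ are the Hilbert--Schmidt
operators with columns $x_k$ and $y_j$.

\section{Preliminary results}

\subsection{Fourier transforms as convolutions}
We consider representations of a matrix valued function $h=[h_{jk}]$ of the form
\begin{equation}\label{Conv}
\widehat{h_{jk}}(u)=\int_\R\langle\phi_k(u-s),\psi_j(s)\rangle\,ds,
\qquad u\in\R,\quad 1\leq j,k\leq n,
\end{equation}
where the $\phi_k$ and $\psi_j$ belong to $L^2(\R;K)$ for some Hilbert space $K$.

\begin{lem}\label{Easy}
Given such $\phi_k$ and $\psi_j$, there is an $h\in L^1(\R;S^1_n)$ which
satisfies \eqref{Conv} and
$\norm{h}_1^2\leq\bigl(\sum_k\norm{\phi_k}_2^2\bigr)
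\bigl(\sum_j\norm{\psi_j}_2^2\bigr)$.
\end{lem}

\begin{proof}
Put $h_{jk}(x)=\frac1{2\pi}\langle\widehat{\phi_k}(-x),\widehat{\psi_j}(x)\rangle$.
The estimate follows from \eqref{Gram}, the Cauchy--Schwarz inequality and
Plancherel's theorem. The Fourier transform of $\phi_k(u-\,\cdot)$ is
$e_{-u}\widehat{\phi_k}(-\,\cdot)$, so \eqref{Conv} is Parseval's identity.
\end{proof}

The key step is the following converse, with factors supported on $\R_+$.

\begin{prop}\label{Fact}
Let $\delta>0$, and let $h\in L^1(\R;S^1_n)$ satisfy $\widehat h(u)=0$ for
$u\leq\delta$. Then \eqref{Conv} holds for some functions $\phi_k,\psi_j$ which
vanish on $\R_-$ and satisfy
$$
\sum_k\norm{\phi_k}_2^2\leq\norm{h}_1,\qquad
\sum_j\norm{\psi_j}_2^2\leq\norm{h}_1.
$$
\end{prop}

\begin{proof}
Let $h=v|h|$ be the pointwise polar decomposition. The function
$v=\lim_{\epsilon\to0}h(|h|+\epsilon)^{-1}$ is measurable. Let $f_k$ and $g_j$ be
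the columns of $|h|^{1/2}$ and of $|h|^{1/2}v^*$, seen as elements of
$K=L^2(\R;\C^n)$. Let $U_u$ be multiplication by $e_{-u}$ on $K$. This is a
strongly continuous unitary group, and
$$
\widehat{h_{jk}}(u)=\langle U_uf_k,g_j\rangle,\qquad
\sum_k\norm{f_k}^2=\sum_j\norm{g_j}^2=\norm{h}_1.
$$

Let $P_s$ be the orthogonal projection onto the closed span of
$\{U_tf_k:t\leq s,\ 1\leq k\leq n\}$. These projections increase with $s$, and
$P_s=U_sP_0U_{-s}$. By their definition and the assumption on $\widehat h$,
\begin{equation}\label{Ends}
P_sU_uf_k=U_uf_k\quad(s\geq u),\qquad\qquad P_sg_j=0\quad(s\leq\delta).
\end{equation}
Consider the orthogonal projections $Q_s=P_{s+\delta}-P_s=U_sQ_0U_{-s}$, and set
\begin{equation}\label{Factors}
\phi_k(t)=\delta^{-\frac12}Q_0U_tf_k,\qquad\qquad
\psi_j(s)=\delta^{-\frac12}Q_0U_{-s}g_j.
\end{equation}
These functions are continuous, and
\begin{gather}
\norm{\phi_k(t)}^2=\tfrac1\delta\langle Q_{-t}f_k,f_k\rangle,\qquad
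\norm{\psi_j(s)}^2=\tfrac1\delta\langle Q_sg_j,g_j\rangle,\label{Norms}\\
\langle\phi_k(u-s),\psi_j(s)\rangle=\tfrac1\delta\langle Q_sU_uf_k,g_j\rangle.
\label{Products}
\end{gather}
By \eqref{Ends} and \eqref{Norms}, they vanish on $\R_-$.

For $\xi,\eta\in K$ and $R>0$, the integral of $Q_s$ telescopes:
\begin{equation}\label{Tele}
\frac1\delta\int_{-R}^R\langle Q_s\xi,\eta\rangle\,ds
=\frac1\delta\int_0^\delta\bigl\langle(P_{r+R}-P_{r-R})\xi,\eta\bigr\rangle\,dr.
\end{equation}
If $\xi=\eta$, the right-hand side is at most $\norm{\xi}^2$. Hence
\eqref{Norms} gives $\norm{\phi_k}_2\leq\norm{f_k}$ and
$\norm{\psi_j}_2\leq\norm{g_j}$, which proves the two estimates. If
$\xi=U_uf_k$, $\eta=g_j$ and $R>|u|$, the right-hand side equals
$\langle U_uf_k,g_j\rangle=\widehat{h_{jk}}(u)$, by \eqref{Ends}. Letting
$R\to\infty$ and using \eqref{Products}, we obtain \eqref{Conv}.
\end{proof}

\subsection{Hilbert space factorization of kernels}

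\begin{lem}\label{Groth}
Let $\varphi\colon\R_+^*\times\R_+^*\to\C$ be continuous. Assume that
\begin{equation}\label{RankOne}
\bignorm{[\lambda_s\varphi(s,t)\mu_t]_{s,t\in F}}_{S^1}
\leq\norm{\lambda}_2\norm{\mu}_2
\end{equation}
for every finite set $F\subset\R_+^*$ and all $\lambda,\mu\in(0,\infty)^F$. Then
there are weakly continuous functions $\alpha,\beta$ from $\R_+^*$ into the
closed unit ball of a separable Hilbert space such that
$\varphi(s,t)=\langle\alpha(t),\beta(s)\rangle$ for all $s,t>0$.
\end{lem}

\begin{proof}
Let $Y$ be the disjoint union of two copies of $\R_+^*$. We write $s$ for points
of the first copy and $t'$ for points of the second. Let $V$ be the real vector
space of Hermitian matrices indexed by $Y$ with finitely many nonzero entries.
Define a sublinear functional on $V$ by
$$
N(a)=\inf\{\tr(d):\ d\in V\text{ diagonal},\ d\geq0,\ d\geq a\}.
$$
On the subspace of matrices
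$a=\left(\begin{smallmatrix}0&b\\ b^*&0\end{smallmatrix}\right)$, put
$\ell(a)=2\,{\rm Re}\sum_{s,t}b_{st}\varphi(s,t)$.

We claim that $\ell(a)\leq N(a)$. Let $d$ be as in the definition of $N(a)$, and
restrict $a$ and $d$ to two copies of a finite set $F$ which carry all their
nonzero entries. After an arbitrarily small increase of $d$, its diagonal entries
are $\lambda_s^2$ and $\mu_t^2$, with $\lambda,\mu\in(0,\infty)^F$. The inequality
$d^{-1/2}ad^{-1/2}\leq I$ says that $w=[b_{st}/(\lambda_s\mu_t)]$ has operator
norm at most $1$. Trace duality and \eqref{RankOne} then give
$$
\ell(a)=2\,{\rm Re}\sum_{s,t\in F}w_{st}\,\lambda_s\varphi(s,t)\mu_t
\leq2\norm{\lambda}_2\norm{\mu}_2\leq\tr(d),
$$
and the claim follows.

By the Hahn--Banach theorem, $\ell$ extends to $V$ with $\ell\leq N$. Write the
extension as $\ell(a)=\sum_{x,y}a_{xy}\Gamma(x,y)$, where $\Gamma$ is a Hermitian
kernel on $Y$. Then $\Gamma(s,t')=\varphi(s,t)$. Testing $\ell\leq N$ on a diagonal
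matrix unit gives $\Gamma(x,x)\leq1$. If $a\geq0$, then
$-\ell(a)\leq N(-a)=0$, so $\Gamma$ is positive semidefinite. Hence
$\Gamma(x,y)=\langle v_y,v_x\rangle$ for some vectors $v_x$ in the closed unit
ball of a Hilbert space. Take $\alpha(t)=v_{t'}$ and $\beta(s)=v_s$.

Now replace $\alpha$ by its projection onto the closed span of the values of
$\beta$. Since $\alpha$ is bounded and each $\langle\alpha(\cdot),\beta(s)\rangle$ is
continuous, $\alpha$ becomes weakly continuous. The closed span $\Hi$ of its
values is therefore generated by its values at rational points, so $\Hi$ is
separable. Next replace $\beta$ by its projection onto $\Hi$, which is weakly
continuous for the same reason. Neither replacement changes
$\langle\alpha(t),\beta(s)\rangle$ or increases a norm.
\end{proof}

\section{The characterization of $S^1$-bounded Fourier multipliers}

\begin{thm}[Arnold, Le Merdy, Zadeh]\label{Main}
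For $m\in L^\infty(\R_+)$ and $C\geq0$, conditions {\rm (i)} and {\rm (ii)} below
are equivalent.
\begin{itemize}
\item[(i)] There is an $S^1$-bounded Fourier multiplier $T_m$ on $H^1(\R)$ with
symbol $m$, and $\norm{T_m\overline\otimes I_{S^1}}\leq C$.
\item[(ii)] For some Hilbert space $\Hi$ and some
$\alpha,\beta\in L^\infty(\R_+;\Hi)$ with
$\norm{\alpha}_\infty\norm{\beta}_\infty\leq C$, we have
$$
m(s+t)=\langle\alpha(t),\beta(s)\rangle\qquad\text{for a.e. }(s,t)\in\R_+^2.
$$
\end{itemize}
\end{thm}

\begin{proof}
$(ii)\Rightarrow(i)$: Let $\mathcal E$ be the space of all
$h\in\bigcup_nH^1(\R)\otimes S^1_n$ such that $\widehat h$ vanishes on
$(-\infty,\delta]$ for some $\delta>0$. It is dense in $H^1(\R;S^1)$, because
$\bigcup_nS^1_n$ is dense in $S^1$ and $e_\delta h\to h$ in $L^1$ as $\delta\to0$.

Given $h\in\mathcal E$, take $\phi_k,\psi_j$ as in Proposition \ref{Fact}. Apply
Lemma \ref{Easy} to the functions $\alpha(\cdot)\otimes\phi_k(\cdot)$ and
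$\beta(\cdot)\otimes\psi_j(\cdot)$, which take values in the Hilbert tensor
product of $\Hi$ and $K$. We obtain $z\in L^1(\R;S^1_n)$ with
$\norm{z}_1\leq C\norm{h}_1$ and
$$
\widehat{z_{jk}}(u)=\int_\R\langle\alpha(u-s),\beta(s)\rangle\,
\langle\phi_k(u-s),\psi_j(s)\rangle\,ds.
$$
The second factor vanishes unless $0<s<u$. By (ii) and Fubini's theorem, for
a.e.\ $u>0$ the first factor equals $m(u)$ for a.e.\ $s\in(0,u)$. So
\eqref{Conv} gives $\widehat z=m\widehat h$ a.e., and
$z\in H^1(\R)\otimes S^1_n$.

As the Fourier transform is injective, $h\mapsto z$ is well defined and linear.
It extends to an operator $W$ on $H^1(\R;S^1)$ with $\norm{W}\leq C$. We still
have $\widehat{Wh}=m\widehat h$, since convergence in $L^1$ implies uniform
convergence of Fourier transforms. Restricting $W$ to the $(1,1)$ entry defines
$T_m$. Comparing Fourier transforms shows that $W$ extends $T_m\otimes I_{S^1}$.

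\smallskip
$(i)\Rightarrow(ii)$: The case $C=0$ is trivial, so we may assume that $C=1$. The
function $h_0(x)=(1-ix)^{-2}$ belongs to $H^1(\R)$, and
$\widehat{h_0}(u)=2\pi ue^{-u}$ for $u>0$. After a change on a null set, which
does not affect (ii), $m=\widehat{T_mh_0}/\widehat{h_0}$ is continuous on $\R_+^*$.
Then $\widehat{T_mh}(u)=m(u)\widehat h(u)$ for every $h\in H^1(\R)$ and every
$u>0$.

Fix a finite set $F\subset\R_+^*$ and $\lambda,\mu\in(0,\infty)^F$, and let
$\epsilon=\min F$. Let $\kappa\geq0$ be the Fej\'er kernel with
$\widehat\kappa(u)=\max(1-|u|/\epsilon,0)$, so that $\int\kappa=1$. Let $D(x)$ be the
diagonal unitary matrix with entries $e^{isx}$, $s\in F$, and put
$$
h(x)=\kappa(x)\,D(x)\,[\lambda_s\mu_t]_{s,t\in F}\,D(x).
$$
Then $\norm{h}_1=\norm{\lambda}_2\norm{\mu}_2$. The entries
$h_{st}=\lambda_s\mu_te_{s+t}\kappa$ belong to $H^1(\R)$, and
$\widehat{h_{st}}(s+t)=\lambda_s\mu_t$. Therefore
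$$
[\lambda_sm(s+t)\mu_t]_{s,t}
=\bigl[\widehat{T_mh_{st}}(s+t)\bigr]_{s,t}
=\int_\R D(-x)\,\bigl((T_m\otimes I_{S^1})h\bigr)(x)\,D(-x)\,dx.
$$
By (i), the trace norm of this integral is at most $\norm{h}_1$. Thus
$\varphi(s,t)=m(s+t)$ satisfies \eqref{RankOne}, and Lemma \ref{Groth} provides
$\alpha$ and $\beta$. Expanding them in an orthonormal basis shows that they are
pointwise limits of continuous functions, hence measurable.
\end{proof}

\begin{rem}
The proof shows slightly more. In (i), it is enough to have the norm inequality
for functions $h$ whose values have rank at most one. In (ii), one can take
$\alpha$ and $\beta$ weakly continuous on $\R_+^*$, with equality for all $s,t>0$
when $m$ is the continuous representative. Whether they can be taken norm
continuous is asked in \cite[Remark 3.3]{ALZ1}, and we do not answer this.
\end{rem}

\section{A functional calculus estimate for bounded semigroups}

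Let $S^\infty$ denote the compact operators on $\ell^2$. For
$f\in C_0(\R;S^\infty)$ and $h\in L^1(\R;S^1)$, put
$(f\ast h)(s)=\int_\R\tr\bigl(f(t)h(s-t)\bigr)\,dt$. Given $b\in L^1(\R_+)$, consider
the representations
\begin{equation}\label{Rep}
\widehat b(-\,\cdot)=\sum_{k\geq1}f_k\ast h_k,\qquad
\sum_{k\geq1}\norm{f_k}_\infty\norm{h_k}_1<\infty,
\end{equation}
with $f_k\in C_0(\R;S^\infty)$ and $h_k\in H^1(\R;S^1)$. The infimum of the last sum
is the norm $\norm{L_b}_{\mathcal A_{0,S^1}}$ which \cite{ALZ1} assigns to the
Laplace transform $L_b$ of $b$. The next result is \cite[(1.2)]{ALZ1}. Its proofs
in \cite{ALZ1} and \cite{LM} use the identification of the dual space of
$\mathcal A_{0,S^1}$, and this too can be avoided.

\begin{cor}
Let $(V_t)_{t\geq0}$ be a $C_0$-semigroup on a Hilbert space, with
$M=\sup_t\norm{V_t}<\infty$. Then
$$
\Bignorm{\int_0^\infty b(t)V_t\,dt}\leq M^2\norm{L_b}_{\mathcal A_{0,S^1}},
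\qquad b\in L^1(\R_+).
$$
\end{cor}

\begin{proof}
Fix a representation \eqref{Rep} and unit vectors $\xi,\eta$, and let
$m(t)=\langle V_t\xi,\eta\rangle$. Since $m(s+t)=\langle V_t\xi,V_s^*\eta\rangle$,
Theorem \ref{Main} shows that $W=T_m\overline\otimes I_{S^1}$ has norm at most
$M^2$. For $r>1$, define $\omega_r\in H^1(\R)$ by
$$
\omega_r(x)=\frac1{2\pi}\Bigl(\frac1{r^{-1}-ix}-\frac1{r-ix}\Bigr),
\quad\text{so that}\quad
\widehat{\omega_r}(u)=e^{-u/r}-e^{-ru}\quad(u\geq0).
$$
Comparing Fourier transforms gives $(T_m\omega_r)\ast h_k=W(\omega_r\ast h_k)$.
Convolve \eqref{Rep} with $T_m\omega_r\in L^1(\R)$ and evaluate at $0$. This yields
$$
\Bigl|\int_0^\infty b\,m\,\widehat{\omega_r}\Bigr|
=\Bigl|\sum_k\bigl(f_k\ast W(\omega_r\ast h_k)\bigr)(0)\Bigr|
\leq M^2\sum_k\norm{f_k}_\infty\norm{\omega_r\ast h_k}_1.
$$
Let $p_r$ be the Poisson kernel, with $\widehat{p_r}(u)=e^{-r|u|}$. Then
$\omega_r\ast h_k=p_{1/r}\ast h_k-p_r\ast h_k$ has norm at most $2\norm{h_k}_1$. It
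tends to $h_k$ in $L^1$ as $r\to\infty$, because $\int h_k=0$. By dominated
convergence on both sides,
$\bigl|\int_0^\infty bm\bigr|\leq M^2\sum_k\norm{f_k}_\infty\norm{h_k}_1$. It remains to
take the supremum over $\xi,\eta$ and the infimum over the representations.
\end{proof}

\end{document}
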